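\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{THEOREM}[section]
\newtheorem{prop}{PROPOSITION}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\EE}{\mathcal E}
\newcommand{\VV}{\mathcal V}
\newcommand{\apar}{\alpha_\parallel}
\newcommand{\aperp}{\alpha_\perp}

\begin{document}

\title{Formation of Singularities in\\
Relativistic Fluids with Arbitrary Sound Speed and in\\
Polytropic Gases with Arbitrary Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Classical solutions of the hyperbolic systems of continuum physics exist for a short time, but as a rule not forever. For a compressible fluid in three space dimensions, one way of proving this is to follow the solution until a shock forms. Christodoulou \cite{C} did so for small perturbations of a relativistic fluid at rest. In the nonrelativistic case, Klainerman, Wang, Yang and Yu \cite{KWYY} have recently shown that nontrivial small, compactly supported, irrotational perturbations always blow up, and this was extended to the full Euler system in \cite{X}. Such arguments need data that are small or have a special geometry. For large data in one space dimension see \cite{ABZ}.

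Another way, due to Sideris \cite{S}, is to derive differential inequalities for averaged quantities. It applies to data of any size. Guo and Tahvildar-Zadeh \cite{GT} carried it over to relativistic fluids. They proved blowup under five conditions on the data: the perturbation has compact support, the background sound speed $\bar\eta$ is less than $1/3$, the energy $E$ of the perturbation is positive, the entropy is nowhere below its background value, and the radial momentum is large. Pan and Smoller \cite{PS} proved a theorem of the same kind for barotropic fluids, and pointed out a gap in the symmetrization used in \cite{GT}. Compact support was relaxed in \cite{LW} for certain spherically symmetric nonrelativistic flows. Some decay is needed, since Abbrescia, Speck and Yu \cite{ASY} have constructed global nonrelativistic solutions with a $1/r$ tail.

In this paper we allow every sound speed $\bar\eta<1$, assume no largeness and no symmetry, and replace compact support by $o(r^{-2})$ decay together with integrability of the density and entropy perturbations. In Section 2 we prove that a global solution must satisfy $E\le\kappa\EE$. Here $\EE\ge0$ is the energy available for motion, and $\kappa$ is an explicit function of $\bar\eta$. For $\bar\eta^2\le3/10$ we have $\kappa=0$, so the result contains the relativistic theorem of \cite{GT}. For $\bar\eta^2\ge7/15$ our $\kappa$ is the best possible, whatever the equation of state. It follows that, for isentropic data, an excess of particles forces blowup if and only if $\bar\eta^2\le2/3$.

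In Section 3 we also remove the entropy condition, for polytropic gases. If the adiabatic exponent satisfies $\gamma\le5/3$, then all nonstatic data with
\[
\int_{\RR^3}\Big\{(p/\bar p)^{1/\gamma}\sqrt{1+|\mb u|^2}-1\Big\}\ge0
\]
lead to blowup. Here $\bar p$ is the background pressure and $\mb u$ is the spatial part of the four-velocity. The statement is false for every $\gamma>5/3$.

We borrow several ideas. Averaging over planes to obtain a Riccati inequality in $\log t$ goes back to Sideris \cite{S}, after John \cite{J}. The tails are controlled by a simple form of the almost global existence argument of John and Klainerman \cite{JK}. The density of $\EE$ is a nonisentropic version of the convex entropy of Makino and Ukai \cite{MU}. The counterexamples are built from Gavrilov's steady flow \cite{G}.

Some questions remain open. We do not know the best $\kappa$ for $\bar\eta^2<7/15$. In particular, $E>0$ alone forces blowup when $\bar\eta^2\le3/10$ and does not when $\bar\eta^2>1/3$, but the interval between is undecided. We do not treat tails between $r^{-2}$ and $r^{-1}$. As always with averaged quantities, the proofs do not describe the singularity.

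\section{Relativistic Fluids with Arbitrary Sound Speed}

We work in Minkowski spacetime, with metric $g=\mathrm{diag}(-1,1,1,1)$ and coordinates $(t,\mb x)$, and we put $r=|\mb x|$. Integrals with no domain indicated are over $\RR^3$ at fixed time, and $\langle\cdot\rangle$ is the mean over unit vectors $\omega\in S^2$.

A perfect fluid is described by its number density $n>0$, its entropy per particle $s>0$ and its four-velocity $u=(u^0,\mb u)$, where $u^0=\sqrt{1+|\mb u|^2}$. The energy density $\rho(n,s)$ is a given smooth function, and the pressure is $p=n\rho_n-\rho$. As in \cite{GT} we require
\[
\rho_n>0,\qquad p_n>0,\qquad \rho_s>0,\qquad 0\le p\le\rho .
\]
We write $w=\rho+p$ and $h=w/n$. The sound speed $\eta$ is given by $\eta^2=p_n/\rho_n$. The equations of motion are
\begin{equation}\label{eq}
\p_\nu T^{\mu\nu}=0,\qquad \p_\nu(nu^\nu)=0,\qquad\text{where }T^{\mu\nu}=wu^\mu u^\nu+pg^{\mu\nu}.
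\end{equation}
For a $C^1$ solution $s$ is constant along flow lines, so $\vartheta(s)nu^\mu$ is a conserved current for every Lipschitz function $\vartheta$.

We use $(p,s)$ as thermodynamic variables, and keep the two assumptions of \cite{GT} on the equation of state:
\begin{itemize}
\item[\bf(A1)] $\p_s\rho(p,s)\le0$.
\item[\bf(A2)] $\p_p\eta(p,s)\ge0$.
\end{itemize}
For fixed $s$ the pressure takes all positive values. Indeed $p\to\infty$ as $n\to\infty$ by {\bf(A2)}, and $p\to0$ as $n\to0$ because $(\rho/n)_n=p/n^2$ and $\rho\ge0$. Together with $p\le\rho$, {\bf(A2)} also gives $\eta\le1$. At fixed $s$,
\begin{equation}\label{thermo}
\p_p\rho=\eta^{-2},\qquad \p_ph=1/n,\qquad \p_p(n/h)=(\eta^{-2}-1)/h^2 .
\end{equation}

Fix a quiet state $(n,\mb u,s)=(\bar n,0,\bar s)$ and mark its quantities with a bar. We abbreviate $c=\bar\eta$ and assume $c<1$, the speed of light being $1$. The data $(n_0,\mb u_0,s_0)$ at $t=0$ are smooth, with $n_0,s_0>0$, and satisfy
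\begin{equation}\label{data}
\begin{gathered}
n_0-\bar n,\ s_0-\bar s\in L^1(\RR^3),\\
\nabla^k(n_0-\bar n,\mb u_0,s_0-\bar s)=o(r^{-2-k})\quad\text{as }r\to\infty,\quad 0\le k\le4 .
\end{gathered}
\end{equation}
In Propositions \ref{ext}--\ref{sum} we suppose that these data launch a $C^1$ solution for all $t\ge0$. No uniform bound on it is assumed. By a \emph{state} we mean a triple $(p,\mb u,s)$ with $s$ in the compact interval $[\inf s_0,\sup s_0]$. Constants $C$ may depend on the equation of state and on the data.

The first proposition replaces the domain of dependence property. Let $U=(p-\bar p,\mb u,s-\bar s)$.

\begin{prop}\label{ext}
Fix $\Lambda>0$ and let $T_R=R^3\exp(\Lambda R^2)$. As $R\to\infty$ we have, uniformly for $0\le t\le T_R$,
\[
\sup_{r\ge2R+ct}|U|=o(1),\qquad \int_{r\ge2R+ct}|U|^2+R^2|\nabla U|^2=o(1/R).
\]
\end{prop}

\begin{proof}
With $\mb v=\mb u/u^0$, the equations can be written as
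\begin{gather*}
\frac{u^\mu\p_\mu p}{w\eta^2}+(\p_i+v_i\p_t)u^i=0,\qquad u^\mu\p_\mu s=0,\\
w(\delta_{ij}-v_iv_j)u^\mu\p_\mu u^j+(\p_i+v_i\p_t)p=0 .
\end{gather*}
This is a symmetric system $M^\mu(U)\p_\mu U=0$, and $M^0$ is positive definite because $\eta|\mb v|<1$. Its characteristic speeds are at most $1$, and at most $c+C|U|$ for small $U$. A solution of such a system with smooth data stays smooth as long as it is $C^1$. (See \cite[Ch.~2]{M}. The statement localizes to backward light cones.) So $U$ is smooth.

Replace $U(t,\mb x)$ by the rescaled solution $U(Rt,R\mb x)$, for $t\le T_R/R$. Let $Z$ range over the $\p_i$ and the generators of rotations, the latter acting on $\mb u$ as Lie derivatives. Put
\begin{gather*}
\Omega_t=\{1+ct+C_0\delta\log(1+ct)\le r\le X-t\},\\
H(t)^2=\sum_{|I|\le4}\int_{\Omega_t}Z^IU\cdot M^0(U)Z^IU ,
\end{gather*}
where $X$ is so large that $\Omega_t$ always has width at least $1$. By \eqref{data} we can choose $\delta=o(R^{-2})$, positive and independent of $X$, with $H(0)\le\delta$.

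Suppose that $U$ is small in $\Omega_t$ and that $H\le2\delta$, up to some time. The Sobolev inequality on $[r,r+1]\times S^2$ gives
\[
|Z^IU|\le C\delta/r\le C\delta/(1+ct)\quad\text{in }\Omega_t,\qquad |I|\le2 .
\]
If $C_0$ is a large constant, both boundaries of $\Omega_t$ therefore move faster than all characteristics, and the boundary terms in the energy identity have the good sign. The operators $Z$ commute with the linearization at $U=0$. Hence
\[
|M^\mu(U)\p_\mu Z^IU|\le C\sum_{|I'|\le2}|Z^{I'}U|\sum_{|I'|\le4}|Z^{I'}U|,\qquad |I|\le4 .
\]
It follows that $H'\le C\delta H/(1+ct)$. Since $\delta\log(1+cT_R/R)=o(1)$, we get $H\le(1+o(1))\delta$. By continuity the bounds hold up to time $T_R/R$, and the inner radius of $\Omega_t$ stays below $2+ct$. Now let $X\to\infty$ and undo the scaling.
\end{proof}

We next introduce the conserved quantities. Let $h_*(s)=h(\bar p,s)$ and consider the conserved current
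\[
J^\mu=T^{0\mu}-h_*(s)nu^\mu+\bar p\,\delta^\mu_0,\qquad e=J^0 .
\]
The energy of the perturbation and the \emph{available energy} are
\begin{equation}\label{energies}
E=\int T^{00}-\bar\rho,\qquad \EE=\int e,
\end{equation}
both evaluated at $t=0$. They are finite by \eqref{data}. Put
\[
a=\sqrt w\,\Big(u^0-\frac{h_*}h\Big),\qquad \mb b=\sqrt w\,\mb u,\qquad
B=w-w\frac{h_*^2}{h^2}-2(p-\bar p).
\]
Expanding the squares and using \eqref{thermo}, we find
\begin{equation}\label{squares}
2e=a^2+|\mb b|^2+B,\qquad \mb J=a\mb b,\qquad
B=\int_{\bar p}^p(\eta^{-2}-1)\Big(1-\frac{h_*^2}{h^2}\Big)dp'\ge0 .
\end{equation}
Thus $\EE\ge0$, with equality only for \emph{static} data, that is, $p_0\equiv\bar p$ and $\mb u_0\equiv0$. Static data give time-independent solutions.

The departure from linear acoustics is measured by
\[
S^{ij}=T^{ij}-\bar p\,\delta^{ij}-c^2(T^{00}-\bar\rho)\delta^{ij}
=b^ib^j+(D-c^2|\mb b|^2)\delta^{ij},
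\]
where $D=p-\bar p-c^2(\rho-\bar\rho)$. Let $\theta(s)$ be a Lipschitz function with $\theta(\bar s)=0$. It will be nonzero only in Section 3. Define
\[
\tilde J^\mu=J^\mu+\theta(s)nu^\mu,\qquad
\Theta(\omega)=S^{ij}\omega_i\omega_j+2c\,(c\tilde J^0-\tilde{\mb J}\cdot\omega).
\]
In Propositions \ref{wave} and \ref{sum} we assume the following positivity property:
\begin{itemize}
\item[\bf(P)] $\Theta(\omega)\ge0$ for all states and all $\omega$, and near the quiet state
\[
|p-\bar p|+|\mb u\cdot\omega|\le C\big(\sqrt{\Theta(\omega)}+|\mb u|^2\big).
\]
\end{itemize}
If $s_0\ge\bar s$, then {\bf(P)} holds with $\theta=0$. Indeed, as observed in \cite{GT}, {\bf(A1)} and {\bf(A2)} then give $\rho(p,s)\le\rho(p,\bar s)\le\bar\rho+(p-\bar p)/c^2$, so that $D\ge0$. By \eqref{squares},
\begin{equation}\label{Theta}
\Theta(\omega)=(\mb b\cdot\omega-ca)^2+c^2B+D\qquad\text{when }\theta=0 .
\end{equation}
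Near the quiet state we have $B\ge|p-\bar p|^2/C$, because $c<1$, and $|a|\le C(|p-\bar p|+|\mb u|^2)$. This proves {\bf(P)}.

Error terms will be bounded by the density $m=e+|s-\bar s|nu^0$. Under {\bf(P)}, all states satisfy
\begin{equation}\label{size}
|S|+|\tilde J|+\Theta(\omega)\le Cm,\qquad
|T^{00}-\bar\rho|+|T^{0i}\omega_i|\le C\big(\sqrt{\Theta(\omega)}+m\big).
\end{equation}
Near the quiet state this holds because $e$ is comparable to $|p-\bar p|^2+|\mb u|^2$ and $D=O(|p-\bar p|^2+|s-\bar s|)$. Away from it, since $h_*nu^0\le T^{00}+\bar p$, it is enough to show that $1+w(u^0)^2\le Cm$. Fix a small $\delta>0$. If $p\ge\bar p+\delta$, then $w\ge\bar p$ and $a\ge\sqrt w\,u^0/C$, which suffices. Otherwise $w(u^0)^2\le C+2e$, and we only need a positive lower bound for $m$. If $|p-\bar p|\le\delta$, it follows from $Cm\ge|\mb u|^2+|s-\bar s|$. If $p\le\bar p-\delta$, the number $a_0=\sqrt w(h_*/h-1)$ lies between $0$ and $|a|+|\mb b|$, and so
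\[
2\delta\le2(\bar p-p)=B+a_0^2+2\sqrt w\,a_0\le C(e+\sqrt e).
\]
This proves \eqref{size}.

In the region of Proposition \ref{ext} the fluid speed is below $c/2$ for large $R$, so flow lines can only leave that region. Since $s_0-\bar s\in L^1$, we obtain
\begin{equation}\label{tail}
\sup_{0\le t\le T_R}\int_{r\ge2R+ct}m=o(1)\qquad\text{as }R\to\infty .
\end{equation}
In particular $\int e$ and $\int m$ are finite and independent of time.

Our averaged quantities are built from smooth solutions of $\psi_{tt}=c^2\Delta\psi$ that have the form $C_1+(C_2+C_3t)/r$ for large $r$. For such $\psi$ let
\[
Q_\psi(t)=\int T^{0i}\p_i\psi-(T^{00}-\bar\rho-2\tilde J^0)\p_t\psi .
\]
The conservation laws and an integration by parts give
\begin{equation}\label{Qprime}
Q_\psi'(t)=\int S^{ij}\p_i\p_j\psi+2\tilde J^\mu\p_\mu\p_t\psi .
\end{equation}
To justify this, note that on a bounded time interval Proposition \ref{ext} bounds the $L^2$ norms of $U$ and $\nabla U$ on $\{\lambda\le r\le2\lambda\}$ by $C\lambda^{-1/2}$ and $C\lambda^{-3/2}$. So $T^{0i}/r^2$ and $\p_tT^{00}/r$ are integrable at infinity, and hence so is $(T^{00}-\bar\rho)/r$. The fluxes are $O(|U|/r)$, so a cutoff at radius $\lambda$ produces an error $O(1/\lambda)$. Observe that for a plane wave $\Phi(\mb x\cdot\omega-ct)$ the integrand in \eqref{Qprime} is $\Phi''\,\Theta(\omega)$.

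We first use outgoing spherical waves. Let $\chi\in C_c^\infty(\RR)$ be nonnegative with integral $1$, and let $f''=\chi$ with $f=0$ near $-\infty$. Whenever $-ct$ lies to the left of the support of $\chi$, define $Y_\chi(t)=Q_\psi(t)$ with $\psi=f(r-ct)/r$. Since $0\le f'\le1$ and $0\le f(r-ct)\le r$, \eqref{size} and \eqref{Qprime} give
\begin{equation}\label{Yprime}
\Big|Y_\chi'(t)-\int\frac{\chi(r-ct)}r\,\Theta(\mb x/r)\Big|\le C\int_{f(r-ct)\ne0}\frac m{r^2}.
\end{equation}

\begin{prop}\label{wave}
If $\chi$ is supported in $[-L,L]$, then $Y_\chi(t)\le C/t$ for $ct\ge2L$. The constant is independent of $\chi$ and $L$.
\end{prop}

\begin{proof}
For $ct\ge2L$ the right side of \eqref{Yprime} is at most $C/t^2$, so $Y_\chi-C/t$ is nondecreasing. If the claim fails, there is therefore $y>0$ with $Y_\chi\ge2y$ for all large $t$.

Choose smooth nonnegative functions $\phi_1,\phi_2$ with integral $1$ as follows. The function $\phi_1$ is even, positive exactly on $(-4,4)$, and nonincreasing on $[0,4]$. The function $\phi_2$ is supported in $[2,3]$. Let $Y_i$ correspond to the profile $\chi_i=R^{-1}\phi_i(\cdot/R)$. We fix $\Lambda$, to be chosen at the end, and let $R\to\infty$.

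We first show that
\begin{equation}\label{Ytwo}
\sup_{0\le t\le T_R}|Y_2(t)|=o(1).
\end{equation}
At $t=0$ the test function vanishes for $r\le2R$, and $|\nabla\psi|\le3R/r^2$, $|\p_t\psi|\le1/r$. So $Y_2(0)=o(1)$ by \eqref{data}. Next, by \eqref{Yprime},
\[
|Y_2'|\le\frac C{R(2R+ct)}\int_{2R\le r-ct\le3R}\big(e+|s-\bar s|nu^0\big)+\frac C{(2R+ct)^2}.
\]
Integrate over $[0,T_R]$. The term with $e$ contributes $o(R^{-2})\log T_R=o(1)$, by Proposition \ref{ext}. Each flow line spends at most a time $2R/c$ in the shell $2R\le r-ct\le3R$, so the entropy term contributes $O(1/R)$. So does the last term. This proves \eqref{Ytwo}.

Now let $R^3\le t\le T_R$ and put
\[
\mathcal F(t)=\int\frac{\chi_1(r-ct)}r\,\Theta(\mb x/r).
\]
Each of the differences $Y_1-Y_2$ and $Y_\chi-Y_2$ has the form
\[
\int\frac{\varphi'(r-ct)}r\Big(T^{0i}\frac{x_i}r+c\,(T^{00}-\bar\rho-2\tilde J^0)\Big)-\frac{\varphi(r-ct)}{r^2}\,T^{0i}\frac{x_i}r .
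\]
Here $\varphi(\sigma)=0$ for $\sigma\le-4R$, $|\varphi|\le8R$, and $|\varphi'(\sigma)|\le C\sqrt{\phi_1(\sigma/R)}$. The last bound is clear for $|\sigma|\le3R$, and for $|\sigma|\ge3R$ it follows from the monotonicity of $\phi_1$. We apply \eqref{size} and the Cauchy--Schwarz inequality, noting that $1/r$ has integral at most $CRt$ over $|r-ct|\le4R$. This gives
\[
|Y_1-Y_2|+|Y_\chi-Y_2|\le CR\sqrt{t\mathcal F}+C/t+CR/\sqrt t .
\]
The last two terms are $o(1)$. By \eqref{Ytwo}, $|Y_1|+y\le CR\sqrt{t\mathcal F}$ for large $R$. Since $Y_1'\ge\mathcal F-C/t^2$ and $t\ge R^3$, we conclude that for large $R$
\[
Y_1'\ge\frac{Y_1^2+y^2}{C_*R^2\,t},\qquad R^3\le t\le T_R,
\]
with $C_*$ independent of $R$ and $\Lambda$. Hence $\arctan(Y_1/y)$ increases by at least $y\Lambda/C_*$ on this interval. This is impossible if $\Lambda>\pi C_*/y$.
\end{proof}

We now turn this bound into an inequality between conserved quantities. Given a vector $\mb V$ of length $V>0$, subscripts $\parallel$ and $\perp$ denote components along and orthogonal to $\mb V$.

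\begin{prop}\label{sum}
Let $F$ be a constant multiple of $e$ plus $\vartheta(s)nu^0$, where $\vartheta$ is Lipschitz and $\vartheta(\bar s)=0$. Let $\ell_1,\ell_2$ be bounded continuous functions on $[0,c)$ that vanish at $0$. Suppose that for all states and all $\mb V$ with $0<V<c$,
\begin{equation}\label{point}
\Big\langle\frac{\Theta(\omega)}{1-\mb V\cdot\omega/c}\Big\rangle
+\ell_1(V)(\tilde J_\parallel-V\tilde J^0)+\ell_2(V)\,\theta n\,(u_\parallel-Vu^0)\ge F .
\end{equation}
Then, at $t=0$,
\begin{equation}\label{rule}
\int F\le c^2\int(2\tilde J^0-T^{00}+\bar\rho).
\end{equation}
\end{prop}

\begin{proof}
Denote the right side of \eqref{rule} by $\mathcal I$. Fix $0<\delta<1/4$ and $K>1$. Below, $o(1)$ refers to $L\to\infty$, and $C_\delta$ is independent of $K$ and $L$.

Let $\chi_0$ be smooth, even, nondecreasing on $(-\infty,0]$, constant on $[-\frac12,\frac12]$ and supported in $|\sigma|\le4K/\delta$. We require $|\chi_0'(\sigma)|\le1/|\sigma|$, with equality for $1\le|\sigma|\le3K/\delta$. Put $\chi=\chi_0(\cdot/L)$. Then
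\[
|\chi(0)-\log K|\le C_\delta,\qquad \|\chi\|_1\le8KL/\delta .
\]
Let $\Phi$ be the odd primitive of $\chi$, and let $f''=\chi$ with $f=0$ near $-\infty$. We use
\[
\psi=\langle\Phi(\mb x\cdot\omega-ct)\rangle=\frac{f(r-ct)-f(-r-ct)}{2r}-\frac{\|\chi\|_1}2 .
\]
At $t_1=8KL/(c\delta)$ the term $f(-r-ct)$ vanishes, and Proposition \ref{wave} gives $Q_\psi(t_1)\le C\|\chi\|_1/t_1\le C$. At $t=0$ we have $\psi=0$ and $\p_t\psi=-c\langle\chi(\mb x\cdot\omega)\rangle$. By dominated convergence, $cQ_\psi(0)=-\chi(0)\mathcal I+o(1)$. In between,
\[
Q_\psi'=\int\langle\chi'(\mb x\cdot\omega-ct)\,\Theta(\omega)\rangle .
\]
The expression being averaged can be negative only where $r\ge ct+L/2$. Since $|\chi'|\le2/L$, \eqref{tail} shows that its negative part has integral $o(1)$ over $0\le t\le t_1$. We keep only the region
\[
\mathcal R=\{L/\delta\le ct\le KL/\delta,\ r\le ct+L\}
\]
and the directions with $\mb x\cdot\omega\le ct-L$. For these, $\chi'=1/(ct-\mb x\cdot\omega)$. Thus
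\[
\iint_{\mathcal R}\Big\langle\frac{\Theta(\omega)\,1_{\{\mb x\cdot\omega\le ct-L\}}}{1-\mb x\cdot\omega/(ct)}\Big\rangle\,d\mb x\,\frac{dt}t\le\mathcal I\log K+C_\delta+o(1).
\]
Put $\mb V=(1-2\delta)\mb x/t$. On $\mathcal R$ we have $V\le(1-\delta)c$ and
\[
1-\mb V\cdot\omega/c\ge(1-2\delta)\big(1-\mb x\cdot\omega/(ct)\big).
\]
The omitted directions make up at most a fraction $L/(ct)$ of the sphere. With the kernel $(1-\mb V\cdot\omega/c)^{-1}\le1/\delta$ they contribute at most $C_\delta$. Therefore
\begin{equation}\label{avg}
(1-2\delta)\iint_{\mathcal R}\Big\langle\frac{\Theta(\omega)}{1-\mb V\cdot\omega/c}\Big\rangle\,d\mb x\,\frac{dt}t\le\mathcal I\log K+C_\delta+o(1).
\end{equation}

The other two terms in \eqref{point} are nearly time derivatives. Let $(P^\mu,\ell)$ be $(\tilde J^\mu,\ell_1)$ or $(\theta nu^\mu,\ell_2)$. Choose $\varphi\in C^1[0,\infty)$, eventually constant, with $\varphi'(\tau)=\ell((1-2\delta)\tau)$ for $\tau\le(1+\delta)c$. Since $P^\mu$ is conserved and $|P|\le Cm$,
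\[
\frac d{dt}\int\varphi(r/t)P^0=\frac1t\int\varphi'(r/t)\Big(P_\parallel-\frac rtP^0\Big).
\]
Integrate over $L/\delta\le ct\le KL/\delta$. The left side gives at most $C_\delta$ in absolute value. The complement of $\mathcal R$ contributes $o(1)$, and on $\mathcal R$ we have $|r/t-V|\le C\delta$. Hence
\[
\Big|\iint_{\mathcal R}\ell(V)(P_\parallel-VP^0)\,d\mb x\,\frac{dt}t\Big|\le C\delta\log K+C_\delta+o(1).
\]
Finally, $\int F$ is conserved, so $\iint_{\mathcal R}F\,d\mb x\,dt/t=\log K\int F+o(1)$. Insert \eqref{point} into \eqref{avg}, let $L\to\infty$, divide by $\log K$ and let $K\to\infty$. We get $(1-2\delta)(\int F-C\delta)\le\mathcal I$. Now let $\delta\to0$.
\end{proof}

It remains to find a good inequality of the form \eqref{point}. Let $z=V^2/c^2$, and let $\alpha_0$, $\apar$, $\aperp$ be the means of $1$, $\omega_\parallel^2$, $\frac12|\omega_\perp|^2$ multiplied by $(1-\mb V\cdot\omega/c)^{-1}$. Expanding the geometric series, we find
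\begin{gather*}
\apar=\sum_{i\ge0}\frac{z^i}{2i+3},\qquad
\aperp=\sum_{i\ge0}\frac{z^i}{(2i+1)(2i+3)},\\
\alpha_0=1+z\apar=\apar+2\aperp,
\end{gather*}
and, for any $a\in\RR$ and $\mb b\in\RR^3$,
\begin{equation}\label{mean}
\Big\langle\frac{(\mb b\cdot\omega-ca)^2}{1-\mb V\cdot\omega/c}\Big\rangle
=\apar(b_\parallel-Va)^2+\aperp|\mb b_\perp|^2+c^2a^2 .
\end{equation}
Take $\theta=0$ and $\ell_1=2j/V$, with $j=j(V)$ to be chosen. By \eqref{squares} and \eqref{Theta}, the left side of \eqref{point} equals
\begin{equation}\label{left}
G_j+c^2(a^2+B)+\alpha_0D,
\end{equation}
where
\[
G_j=\apar\big[(b_\parallel-Va)^2+V^2B\big]+\aperp|\mb b_\perp|^2+\frac{2j}V\,ab_\parallel-j\,(a^2+|\mb b|^2+B).
\]

\begin{prop}\label{alg}
Let $q=\min(c^2,\frac3{10})$ if $c^2<\frac7{15}$, and $q=\frac13$ if $c^2\ge\frac7{15}$. Let $j=\min(V^2\apar,\ \aperp-q)$. Then for all $0<V<c$, $a\in\RR$, $\mb b\in\RR^3$ and $B\ge0$,
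\[
G_j\ge q|\mb b|^2-(c^2-q)(a^2+B).
\]
\end{prop}

\begin{proof}
Put $d=c^2-q\ge0$ and $k=V^2\apar-j\ge0$. The difference of the two sides is
\[
(\apar-j-q)b_\parallel^2+(\aperp-j-q)|\mb b_\perp|^2+(k+d)(a^2+B)-\frac{2k}Vab_\parallel .
\]
This is nonnegative if $k=0$. If $k>0$, then $j=\aperp-q$, and we must show that
\begin{equation}\label{disc}
V^2\Delta\,(k+d)\ge k^2,\qquad\text{where }\Delta=\apar-\aperp=\sum_{i\ge1}\frac{2i\,z^i}{(2i+1)(2i+3)} .
\end{equation}
In the three series estimates below, all omitted coefficients have the favorable sign.

Suppose first that $c^2\le1/3$. Then $V^2\Delta-k=(1-V^2)\aperp-q$, and
\[
(1-V^2)\aperp\ge\Big(1-\frac z3\Big)\aperp\ge\frac{105-14z+2z^2+2z^3}{315}\ge\frac{95}{315}>\frac3{10}.
\]
So $V^2\Delta\ge k$, which gives \eqref{disc}.

Suppose now that $\lambda=3c^2-1\ge0$. Put $\mu=1-3q$ and $X=\lambda z\apar+\Delta$. Then $3k=X-\mu$ and $3(k+d)=\lambda\alpha_0+\Delta$, so
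\begin{align*}
9\big[V^2\Delta(k+d)-k^2\big]={}&\lambda^2z\,(\Delta\alpha_0-z\apar^2)+\lambda z\Delta\aperp\\
&-(1-z)\Delta^2+\mu(2X-\mu).
\end{align*}
The first term on the right is nonnegative, because
\begin{align*}
2(\Delta\alpha_0-z\apar^2)&=(2\Delta-z\apar)+z(1-z)\apar^2\\
&\ge-\frac z{15}+\frac{z^2}{35}+\frac{z^3}{21}+\frac{z(1-z)}9
=\frac{z(14-26z+15z^2)}{315}\ge0 .
\end{align*}
Also $\aperp\ge1/3$, and $2X-\mu\ge X\ge\Delta$ since $k>0$. So it is enough to have $(1-z)\Delta\le\lambda z/3+\mu$. Now
\[
(1-z)\Delta\le\frac{14z-2z^2-2z^3}{105}\le\min\Big(\frac{2z}{15},\frac1{10}\Big).
\]
If $c^2<7/15$ then $\mu=1/10$, and if $c^2\ge7/15$ then $\lambda/3\ge2/15$. In both cases \eqref{disc} follows.
\end{proof}

Since $0\le j\le\min(V^2\apar,\frac12)$, the function $\ell_1=2j/V$ is bounded and continuous and vanishes at $0$. If $s_0\ge\bar s$, then $D\ge0$, and \eqref{left} is at least $q(a^2+|\mb b|^2+B)=2qe$. Proposition \ref{sum} with $F=2qe$ shows that a global solution must satisfy $2q\EE\le c^2(2\EE-E)$. This establishes the following result.

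\begin{theorem}\label{main}
Assume {\bf(A1)}, {\bf(A2)} and $\bar\eta<1$, and set
\[
\kappa=\begin{cases}
0&\text{if }\ \bar\eta^2\le3/10,\\
2-3/(5\bar\eta^2)&\text{if }\ 3/10<\bar\eta^2<7/15,\\
2-2/(3\bar\eta^2)&\text{if }\ \bar\eta^2\ge7/15 .
\end{cases}
\]
If the data satisfy \eqref{data}, $s_0\ge\bar s$ and $E>\kappa\EE$, then \eqref{eq} has no $C^1$ solution on $[0,\infty)\times\RR^3$ with these data.
\end{theorem}

\begin{remark}
For every sound speed the theorem applies to arbitrarily small data. If $s_0=\bar s$, $p_0=\bar p+\varepsilon\phi$ and $\mb u_0=\varepsilon\mb u_1$ with $\int\phi>0$, then $E=\varepsilon c^{-2}\int\phi+O(\varepsilon^2)$, whereas $\EE=O(\varepsilon^2)$.
\end{remark}

\begin{remark}\label{number}
For isentropic data $E=\EE+\bar hN$, where $N=\int nu^0-\bar n$ is the excess number of particles. The condition of the theorem then reads $\bar hN>(\kappa-1)\EE$. So $N>0$ forces blowup if $\bar\eta^2\le2/3$. If $\bar\eta^2<2/3$, so does $N=0$, unless the data are constant.
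\end{remark}

To test the constants we construct global solutions. Gavrilov \cite{G} (see also \cite{CLV}) found a nonzero vector field $\mb W$ and a function $P$, both smooth and compactly supported in $\RR^3$, such that
\[
\nabla\cdot\mb W=0,\qquad \mb W\cdot\nabla\mb W+\nabla P=0,\qquad \mb W\cdot\nabla P=0 .
\]
Nonrelativistic compressible flows were derived from it in \cite{FF}. The equations imply $\mb W\cdot\nabla|\mb W|^2=0$. Multiplying the second one by $\mb x$ and integrating gives
\begin{equation}\label{virial}
\int P=-\frac13\int|\mb W|^2 .
\end{equation}
Let $\Sigma$ be a smooth positive function with $\Sigma(0)=\bar s$. For small $\varepsilon>0$ put
\begin{equation}\label{steady}
p=\bar p+\varepsilon^2P,\qquad s=\Sigma(|\mb W|^2),\qquad \mb u=\varepsilon\mb W/\sqrt{w(p,s)} .
\end{equation}
Then $T^{ij}=\varepsilon^2W^iW^j+p\,\delta^{ij}$ is divergence free. So are $T^{0i}$ and $nu^i$, since each is $W^i$ times a function of $P$ and $|\mb W|^2$. Thus \eqref{steady} is a time-independent solution of \eqref{eq}, quiet outside a ball. For $\Sigma\equiv\bar s$, \eqref{virial} gives
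\[
E=\varepsilon^2\Big(1-\frac1{3c^2}\Big)\int|\mb W|^2+O(\varepsilon^4),\qquad
\EE=\frac{\varepsilon^2}2\int|\mb W|^2+O(\varepsilon^4).
\]
Combining this with Remark \ref{number}, we arrive at

\begin{prop}
For every equation of state and every quiet state as in Theorem \ref{main}, there are smooth global isentropic solutions, quiet outside a fixed ball, with $E/\EE$ arbitrarily close to $2-2/(3\bar\eta^2)$. Consequently, $\kappa$ cannot be lowered if $\bar\eta^2\ge7/15$, and $E>0$ does not force blowup if $\bar\eta^2>1/3$. For isentropic data, $N>0$ forces blowup if and only if $\bar\eta^2\le2/3$.
\end{prop}

\section{Polytropic Gases with Arbitrary Entropy}

A polytropic gas has the equation of state
\begin{equation}\label{poly}
\rho=n+\frac p{\gamma-1},\qquad p=A(s)n^\gamma,\qquad 1<\gamma<2,
\end{equation}
where $A$ is smooth and positive and $A'>0$. It satisfies {\bf(A1)} and {\bf(A2)}, and
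\[
\eta^2=\gamma p/w<\gamma-1 .
\]

The condition $s_0\ge\bar s$ cannot simply be deleted from Theorem \ref{main}, because a static blob of low entropy has $E>0$ and $\EE=0$. We need a quantity that vanishes on all static data. Put $\nu=(p/\bar p)^{1/\gamma}$ and, at $t=0$,
\[
\VV=\int\nu u^0-1 .
\]
This is the volume the gas would gain if each of its elements were brought adiabatically to rest at pressure $\bar p$. It depends only on $p_0$ and $\mb u_0$.

\begin{theorem}\label{gas}
Consider the gas \eqref{poly} with any quiet state.
\begin{itemize}
\item[\rm(a)] Let $\gamma\le5/3$. Data satisfying \eqref{data} and $\VV\ge0$ launch a global $C^1$ solution if and only if they are static. In particular, all nonstatic data satisfying \eqref{data} and $p_0\ge\bar p$ lead to blowup, whatever their velocity and entropy.
\item[\rm(b)] Let $\gamma>5/3$, and suppose that $\eta^2(\bar p,s_1)>2/3$ for some $s_1$. (This holds for every quiet state if $A$ is unbounded, and for large $\bar n$ in any case.) Then there are smooth global solutions, quiet outside a fixed ball, with $\VV>0$.
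\end{itemize}
\end{theorem}

\begin{proof}
(a) Suppose that there is a global solution. We will show that $\gamma\bar p\,\VV\le-\delta\EE$ for some $\delta>0$. Then $\VV\ge0$ forces $\EE=0$, so the data are static.

We regard gas of low entropy as gas of entropy $\bar s$ loaded with pressureless dust. Write $n=n_*(s)\nu$, where $n_*(s)=(\bar p/A(s))^{1/\gamma}$, and put
\[
\hat n=\min(n_*,\bar n),\qquad \theta=1-\hat n/n_*\ge0,\qquad
\hat w_*=\hat n+\frac{\gamma\bar p}{\gamma-1}.
\]
These are Lipschitz functions of $s$, and $\theta(\bar s)=0$. For the rest of (a), the symbols $a,\mb b,B,D,G_j$ and $\hat w,\hat T,\hat J,\hat e$ denote the quantities of Section 2 evaluated at $(p,\mb u,\max(s,\bar s))$. Then $D\ge0$ and
\[
T^{\alpha\beta}=\hat T^{\alpha\beta}+\theta nu^\alpha u^\beta,\qquad
\tilde J^\alpha=\hat J^\alpha+\theta nu^0u^\alpha,\qquad
\tilde J^0=T^{00}+\bar p-\hat w_*\nu u^0 .
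\]
Consequently
\[
\Theta(\omega)=(\mb b\cdot\omega-ca)^2+c^2B+D+\theta n\,(\mb u\cdot\omega-cu^0)^2,
\]
and {\bf(P)} holds as before.

Put $F_0=c^2(2\tilde J^0-T^{00}+\bar\rho)$. We apply Proposition \ref{sum} to
\[
F=F_0+\gamma\bar p\,(\nu u^0-1)+\delta e .
\]
Since $c^2\bar w=\gamma\bar p$, we have $F=c^2\tilde J^0+c^2(\bar n-\hat n)\nu u^0+\delta e$, which is of the required form. The conclusion \eqref{rule} is exactly $\gamma\bar p\,\VV+\delta\EE\le0$. So it remains to verify \eqref{point}.

As $\hat n$ is bounded below by a positive constant, we can fix $\beta\in(0,\gamma-1)$ such that $\beta\hat w_*\ge\gamma\bar p$ for all states. Then $\tau=3\beta/2<1$, because $\gamma\le5/3$. Let $j_*(V)$ be the function $j$ of Proposition \ref{alg} for the value $2/3$ in place of $c^2$. It is defined for $V<c$, since $c^2<\gamma-1\le2/3$. From $\aperp-\frac13\le z/6$ we get $0\le j_*\le V^2/4$. We choose
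\[
j=\tau j_*,\qquad \ell_1=2j/V\le V/2,\qquad \ell_2=-\Gamma\ell_1,\qquad \Gamma=(1-V^2)^{-1/2}.
\]
Use \eqref{left} for the gas and \eqref{mean} for the dust. Since
\[
c^2(a^2+B)+D+c^2\theta n(u^0)^2=F_0+p-\bar p,
\]
the left side of \eqref{point} equals
\begin{equation}\label{split}
F_0+(p-\bar p)+G_j+(\alpha_0-1)D+\theta n\,G_{\rm dust},
\end{equation}
where, with $y=u_\parallel-Vu^0$,
\[
G_{\rm dust}=\apar y^2+\aperp|\mb u_\perp|^2+\ell_1\,y\,(u^0-\Gamma).
\]

We claim that $G_{\rm dust}\ge0$. If $y\ge0$, the fluid speed is at least $V$, so $u^0\ge\Gamma$ and the claim is clear. If $y<0$, let $u'$ be the four-velocity in the frame that moves with velocity $\mb V$. Then
\[
u'_\parallel=\Gamma y,\qquad \mb u'_\perp=\mb u_\perp,\qquad
u^0=\Gamma\big(\sqrt{1+|\mb u'|^2}+Vu'_\parallel\big),
\]
and therefore
\[
|y|(u^0-\Gamma)\le|u'_\parallel|\big(|\mb u'|-V|u'_\parallel|\big)
\le(1-V)|u'_\parallel|^2+\frac{|\mb u_\perp|^2}2=\frac{y^2}{1+V}+\frac{|\mb u_\perp|^2}2 .
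\]
After multiplication by $\ell_1\le V/2$ this is at most $\frac14(y^2+|\mb u_\perp|^2)$. Since $\apar,\aperp\ge\frac13$, the claim follows.

By \eqref{split}, it is now enough to prove that
\begin{equation}\label{goal}
G_j+(p-\bar p)-\gamma\bar p\,(\nu u^0-1)\ge\delta e .
\end{equation}
We have $G_j=\tau G_{j_*}+(1-\tau)G_0$ and $G_0\ge\frac13|\mb b-a\mb V|^2$. For fixed $V$, replacing $c^2$ by $2/3$ decreases $\apar$ and $\aperp$. So Proposition \ref{alg} gives
\[
G_{j_*}\ge\tfrac13(|\mb b|^2-a^2-B)=\tfrac23(|\mb b|^2-\hat e).
\]
By the convexity of $\nu^\gamma$,
\[
\Pi:=\frac{p-\bar p-\gamma\bar p\,(\nu-1)}{\gamma-1}\ge0,
\]
and \eqref{poly} gives $\hat e=|\mb b|^2+\Pi-\hat w_*\nu(u^0-1)$. Hence the left side of \eqref{goal} is at least
\begin{equation}\label{last}
\frac{1-\tau}3|\mb b-a\mb V|^2+(\gamma-1-\beta)\Pi+(\beta\hat w_*-\gamma\bar p)\,\nu(u^0-1),
\end{equation}
and all three terms are nonnegative. Next, $a^2\le2\hat e-|\mb b|^2\le|\mb b|^2+2\Pi$, so
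\[
(1-c)|\mb b|\le|\mb b-a\mb V|+\sqrt{2\Pi}.
\]
Thus \eqref{last} is at least $(|\mb b|^2+\Pi)/C$. Finally, $\theta n\le C\nu\le C\hat w$, and so
\[
e=\hat e+\theta nu^0(u^0-1)\le|\mb b|^2+\Pi+\theta n|\mb u|^2\le C(|\mb b|^2+\Pi).
\]
This proves \eqref{goal} for some $\delta>0$, and with it (a).

\medskip
(b) Consider the steady solutions \eqref{steady}. Since $w(\bar p,s)=\gamma\bar p/\eta^2(\bar p,s)$, the identity \eqref{virial} gives
\[
\VV=\frac{\varepsilon^2}{\gamma\bar p}\int|\mb W|^2\Big(\frac12\,\eta^2\big(\bar p,\Sigma(|\mb W|^2)\big)-\frac13\Big)+O(\varepsilon^4).
\]
Choose $\Sigma$ with values between $\bar s$ and $s_1$, and equal to $s_1$ outside a small neighborhood of $0$. If the neighborhood is small enough, the integral is positive. Then $\VV>0$ for small $\varepsilon$.
\end{proof}

\end{document}
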